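# A short proof of the tangent-cone asymptotics for the singular Yamabe problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Wang and Xie proved that, near an asymptotically conical boundary point, a solution of the singular Yamabe problem agrees with the solution on the tangent cone up to a relative error $O(|x|)$. They also found the next term. We give a simpler proof of both theorems. Convexity reduces the first to a linear differential inequality. One barrier, obtained by translating the solution on a larger circular cone, then handles all dimensions without spectral theory. The first-order expansion follows by comparing the solution with its own dilates.

## 1. Introduction

### Setting and statements

Let $n\ge3$ and
$$m=\frac{n-2}{2},\qquad p=\frac{n+2}{n-2},\qquad \kappa=\frac{n(n-2)}4,$$
so that $mp=m+2$ and $\kappa(p-1)=n$. We use polar coordinates $y=r\theta$.

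Let $V$ be the open cone over a Lipschitz domain $\Sigma\subsetneq\mathbb S^{n-1}$. By [HJS, Theorem 2.3], the problem
$$\Delta U=\kappa U^p\ \text{ in }V,\qquad U=+\infty\ \text{ on }\partial V\tag{1}$$
has a unique positive solution $U=u_V$, and it has the form $U=r^{-m}\xi(\theta)$. The function $\rho=\xi^{-1/m}$ is positive and bounded on $\Sigma$ and tends to $0$ at $\partial\Sigma$.

Let $g$ be a smooth metric on $B_2\subset\mathbb R^n$, in normal coordinates at $0$, with scalar curvature $S_g$. Thus $d_g(x,0)=|x|$ near $0$. Let $\Omega\subset B_2$ be a domain with $0\in\partial\Omega$. Fix $0<R<1$, and assume that a $C^2$ diffeomorphism $T:B_R\to T(B_R)$ satisfies $T(0)=0$, $\nabla T(0)=\mathrm{Id}$ and
$$T(\Omega\cap B_R)=V\cap T(B_R),\qquad T(\partial\Omega\cap B_R)=\partial V\cap T(B_R).$$
Let $u>0$ be a smooth solution of
$$\Delta_gu-\frac{n-2}{4(n-1)}S_gu=\kappa u^p\ \text{ in }\Omega\cap B_1,\qquad u=+\infty\ \text{ on }\partial\Omega\cap B_1 .$$

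**Theorem A** ([SWX, Theorem 1.2]). *For $x\in\Omega$ near $0$,*
$$\left|\frac{u(x)}{u_V(Tx)}-1\right|\le C\,d_g(x,0),$$
*where $C$ depends only on $n$, $g$, $V$ and $\|T\|_{C^2(B_R)}$.*

Let $L=\Delta_\theta-\kappa p\,\rho^{-2}$, and let $\lambda_1$ be the first Dirichlet eigenvalue of $-L$ on $\Sigma$. Put
$$\mu=\sqrt{m^2+\lambda_1},\qquad 
\omega_s(r)=\begin{cases}r^{\min(s,\mu)},&s\ne\mu,\\ r^\mu|\log r|,&s=\mu.\end{cases}$$

**Theorem B** ([SWX, Theorem 1.3]). *Suppose $T\in C^3(B_R)$, and write $Tx=r\theta$.*

*(i) There is $c_1\in C^\infty(\Sigma)\cap L^\infty(\Sigma)$ such that, for $x\in\Omega$ near $0$,*
$$\left|\frac{u(x)}{u_V(Tx)}-1-c_1(\theta)r\right|\le C\,\omega_2\big(d_g(x,0)\big).$$

*(ii) If $\mu=2$ and $T\in C^{3,\gamma}(B_R)$ with $0<\gamma<1$, there is $c_2\in C^\infty(\Sigma)\cap L^\infty(\Sigma)$ such that, for $x\in\Omega$ near $0$,*
$$\left|\frac{u(x)}{u_V(Tx)}-1-c_1(\theta)r-c_2(\theta)r^2\log r\right|\le C\,d_g(x,0)^2 .$$

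*The functions $c_1,c_2$ depend only on $n,g,V$ and the derivatives of $T$ at $0$. The constant $C$ depends only on $n,g,V$ and $\|T\|_{C^3(B_R)}$, and in (ii) also on $\gamma$ and $\|T\|_{C^{3,\gamma}(B_R)}$.*

As in the proofs in [SWX], the fixed radius $R$ counts as part of the data. The neighbourhoods of $0$ depend only on the data, not on $u$. We do not need the further hypothesis of [SWX] that $\partial\Omega$ is Lipschitz at the vertex.

### Previous work

Loewner and Nirenberg [LN] treated smooth boundaries. Han and Shen [HS] proved Theorem A for the flat metric when the boundary consists of at most $n$ transversal $C^2$ hypersurfaces. Shen and Y. Wang [SW] extended this to general metrics. Expansions in exact Euclidean cones are due to Jiang [J] and Han, Jiang and Shen [HJS]. Theorems A and B are due to Shen, Z. Wang and Xie [SWX], and I know of no other proof in this generality.

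The proof of Theorem A in [SWX] uses nonlinear barriers with a dimension-dependent exponent, together with a sliding argument. For $n=3$ these give only $O(|x|^{1/2})$. The sharp rate is then obtained by reference to the proof of [SW, Theorem 6.2]. That paper relies on the spectral theory of $L$ and on the bound $\lambda_1>3/4$ [SW, Proposition 4.5].

For Theorem B, [SWX] first solves a degenerate equation for $c_1$. It then verifies four pairs of nonlinear barriers, using the eigenvalue bound and weighted boundary estimates for eigenfunctions from [HJS, SW].

### What is new

The contribution is the proof, which rests on three simplifications.

1. **Reduction to a linear inequality.** If $w$ is the quotient in Theorem A, then $w-1$ and $w^{1-p}-1$ satisfy the same linear differential inequality. Its operator depends only on $V$. Beyond the crude bounds of Lemma 1, no barrier is ever inserted into the perturbed nonlinear equation.
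2. **One barrier in all dimensions.** Lemma 3 gives Theorem A with no eigenvalues and no separate argument for $n=3$. It also yields the Shen–Wang eigenvalue bound, which we therefore do not assume.
3. **The expansion by dilation.** The coefficient $c_1$ is obtained as a limit, without solving an equation. The three cases of Theorem B(i) follow from a single linear estimate.

We use only the existence statement for (1), which is needed to state the theorems, Hardy's inequality, and textbook linear elliptic theory [GT]. Borrowed devices are credited and proved where they occur.

## 2. Proof of Theorem A

Write $d(y)=\operatorname{dist}(y,\partial V)\le r$ and $V_\ell=V\cap\overline{B_\ell}$. We work so close to $0$ that $|\nabla T-\mathrm{Id}|\le\frac12$. In particular, $|Tx|$ is comparable to $d_g(x,0)$. The function $v=u\circ T^{-1}$ satisfies
$$\mathcal Lv:=a_{ij}v_{ij}+b_iv_i+b_0v=\kappa v^p,$$
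where $a_{ij}=g^{kl}\partial_kT^i\partial_lT^j$, $b_i=\Delta_gT^i$ and $b_0=-\frac{n-2}{4(n-1)}S_g$ are evaluated at $T^{-1}y$. Hence
$$|a_{ij}-\delta_{ij}|\le Cr,\qquad |b_i|+|b_0|\le C.\tag{2}$$

We use the following standard comparison principle. Let $\mathcal A$ be a linear second-order elliptic operator, with no sign condition on its zeroth-order term.

> **(CP)** Let $v_1,v_2>0$ be $C^2$ in a bounded open set, with $\mathcal Av_1\ge\kappa v_1^p$ and $\mathcal Av_2\le\kappa v_2^p$. If $v_1/v_2\to0$ at the boundary, then $v_1\le v_2$.

Otherwise $v_1/v_2$ has an interior maximum $t>1$. At that point $v_1-tv_2$ attains its maximum $0$, so $\kappa v_1^p\le\mathcal Av_1\le t\mathcal Av_2\le\kappa t^{1-p}v_1^p$, a contradiction.

### 2.1. Crude bounds

The first lemma uses the classical barriers of Keller–Osserman and Hopf.

**Lemma 1.** *For some $\ell\in(0,\frac12]$,*
$$v\ge C^{-1}d^{-m},\qquad |\nabla^kv|\le Cd^{-m-k}\quad(k=0,1,2)\qquad\text{on }V_\ell .$$
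*The same bounds hold for $U$ on all of $V$, for every $k$.*

*Proof.* Fix $y\in V$ near $0$ and put $\tilde v(X)=d(y)^mv(y+d(y)X)$. Let $\tilde V\supset B_1$ be the rescaled cone. Then $\tilde{\mathcal L}\tilde v=\kappa\tilde v^p$ in $\tilde V\cap B_5$, where $\tilde{\mathcal L}$ has uniformly bounded coefficients and leading matrix at least $\frac12\mathrm{Id}$.

Since $mp=m+2$, the function $A(\frac14-|X|^2)^{-m}$ is a supersolution in $B_{1/2}$ for large $A$. By (CP), $\tilde v(0)\le C$.

Since $\Sigma$ is Lipschitz, $\tilde V$ misses a ball $B_\delta(Z)$ with $|Z|\le2$, where $\delta>0$ depends only on $V$. Let $H=|X-Z|^{-N}-3^{-N}$. For large $N$,
$$\tilde{\mathcal L}H\ge(\tfrac12N^2-CN)|X-Z|^{-N-2}\ge H\qquad\text{in }\tilde V\cap B_3(Z).$$
Here $0<H\le\delta^{-N}$, so $\varepsilon H$ is a subsolution for a fixed small $\varepsilon$. By (CP), $\tilde v(0)\ge\varepsilon(2^{-N}-3^{-N})$.

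Thus $u$ is comparable to $d(Tx)^{-m}$ on the ball of radius $d(Tx)/4$ about $x$. The equation for $u$ has smooth coefficients, so rescaled interior estimates give $|\nabla^ku(x)|\le C_kd(Tx)^{-m-k}$ for all $k$. The chain rule gives the bounds for $v$. For $U$, take $g$ flat and $T=\mathrm{Id}$, and use homogeneity. ∎

### 2.2. The linearized operator

Let
$$\hat\Delta=U^{1-p}(\Delta+2\nabla\log U\cdot\nabla),\qquad P=\hat\Delta-n .$$
The operator $\hat\Delta$ is the Laplacian of the metric $U^{p-1}|dy|^2$. By (1) and the polar form of $\Delta$,
$$Pz=U^{-p}\big(\Delta-\kappa pU^{p-1}\big)(Uz)=\rho^2\Big((r\partial_r)^2z+\xi^{-1}(L-m^2)(\xi z)\Big).\tag{3}$$
So $P$ commutes with dilations. For a function $h$ of $\theta$ alone, $Ph$ is a function of $\theta$ alone, and
$$P(r^sh)=r^s(Ph+s^2\rho^2h).\tag{4}$$

The next lemma uses a penalization of the kind familiar from the Omori–Yau maximum principle.

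**Lemma 2.** *Let $s>0$ and $0<\ell\le\frac12$. Suppose that $0\le\Psi\in C^2(V_\ell)$ satisfies $P\Psi\le-r^s\beta(\theta)$, where $\beta$ is continuous and positive on the open set $\Sigma$. If $M\ge0$ and $z\in C^2(V_\ell)$ satisfies*
$$z\le M,\qquad Pz\ge-Mr^s,$$
*then $z\le CM(r^s+\Psi)$, with $C=C(V,s,\ell,\beta)$.*

*Proof.* By (4), $Pr^s=(s^2\rho^2-n)r^s$. This is at most $-r^s$ for $\theta$ outside a compact subset of $\Sigma$. On that subset $\beta$ has a positive lower bound. Hence $\Phi=r^s+A\Psi$ satisfies $P\Phi\le-r^s$ for large $A$.

By Lemma 1, $U^{1-p}|\nabla\log U|^2$ is bounded. So for small $\tau>0$,
$$PU^\tau=U^\tau\big(\tau\kappa+\tau(1+\tau)U^{1-p}|\nabla\log U|^2-n\big)\le0 .$$

For $\varepsilon>0$, the function $Y=z-M\ell^{-s}\Phi-\varepsilon U^\tau$ therefore satisfies $PY\ge0$. It is negative on $\{r=\ell\}$ and tends to $-\infty$ at $\partial V$, including the vertex. At a positive interior maximum we would have $PY\le-nY<0$. Thus $Y\le0$. Let $\varepsilon\to0$. ∎

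### 2.3. The barrier

We need a barrier of degree $1$. Translations produce functions of degree $-1$, and (4) is even in $s$. This symmetry is the Kelvin transform. Its use with translations to produce Jacobi fields is classical; see, for example, [KMPS]. To obtain a bounded angular factor and a strict inequality, we translate the solution on a larger cone.

**Lemma 3.** *There are $s_0>1$, $\eta>0$ and a bounded positive function $j\in C^\infty(\Sigma)$ such that*
$$P(r^sj)\le-\eta\, r^sj\qquad\text{for }1\le s\le s_0 .$$

*Proof.* Choose a unit vector $e$ with $-e\notin\overline\Sigma$. Let $K$ be a closed convex circular cone with axis $-e$, so thin that $K\cap\overline V=\{0\}$. Put $V'=\mathbb R^n\setminus K$ and $W=u_{V'}$.

For $t>0$ we have $K-te\subset\operatorname{int}K$. Hence the solution $W(\cdot+te)$ is finite and continuous on $\overline{V'}$. Let $D$ be $V$ or $V'$. As in [HJS, §2], we add to $u_D$ the explicit solution on a ball $B_\Lambda$. A sum of positive solutions is a supersolution, so (CP) gives
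$$W(y+te)\le u_D(y)+\Big(\frac{2\Lambda}{\Lambda^2-r^2}\Big)^m\qquad\text{in }D\cap B_\Lambda .$$
Letting $\Lambda\to\infty$ gives $W(\cdot+te)\le u_D$. Letting $t\to0$, the two choices of $D$ yield
$$W\le U\ \text{ in }V,\qquad J:=-\partial_eW\ge0\ \text{ in }V'.$$

We have $\Delta J=\kappa pW^{p-1}J$, and $J(e)=mW(e)>0$ by homogeneity. The strong maximum principle gives $J>0$.

Since $\overline\Sigma\subset V'$, both $W$ and $J$ are bounded on $\Sigma$. Thus $W/U$, which depends only on $\theta$, tends to $0$ at $\partial\Sigma$. The strong maximum principle for $U-W$ gives $W<U$, and so $\sup W/U<1$.

Write $J/U=r^{-1}j(\theta)$. Then $j$ is smooth, positive and bounded. By (3),
$$P(r^{-1}j)=-\kappa p\big(1-(W/U)^{p-1}\big)r^{-1}j\le-2\eta\, r^{-1}j$$
for some $\eta>0$. By (4),
$$P(r^sj)\le\big(-2\eta+(s^2-1)\rho^2\big)r^sj .$$
Choose $s_0>1$ with $(s_0^2-1)\sup\rho^2\le\eta$. ∎

### 2.4. Conclusion

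Put $w=v/U$ and $Ez=U^{-p}(\Delta-\mathcal L)(Uz)$. By Lemma 1, $C^{-1}\le w\le C$ on $V_\ell$. By Lemma 1 and (2),
$$|Ew|\le Cd^{m+2}\big(rd^{-m-2}+d^{-m-1}+d^{-m}\big)\le Cr .$$
The equation for $v$ reads
$$\hat\Delta w=\kappa(w^p-w)+Ew.\tag{5}$$
The convexity of $t^p$ and of $t^{1-p}$ gives, respectively,
$$\hat\Delta w\ge n(w-1)-Cr,$$
$$\hat\Delta w^{1-p}\ge(1-p)w^{-p}\hat\Delta w\ge n(w^{1-p}-1)-Cr .$$
So both $z=w-1$ and $z=w^{1-p}-1$ are bounded and satisfy $Pz\ge-Cr$. Lemma 2, with $s=1$ and $\Psi=rj$, gives
$$w\le1+Cr,\qquad w^{1-p}\le1+Cr .$$
Hence $|w-1|\le Cr$, which is Theorem A. ∎

*Remark.* The constant in Theorem A can even be taken independent of $R$. In Lemma 1 only $\ell$ depends on $R$. In the proof of Lemma 2, let $\Phi_s$ be the function built from $\Psi=r^sj$, and replace $\ell^{-1}\Phi_1$ by $\Phi_1+\ell^{-s_0}\Phi_{s_0}$. The second term is at most $r$ near $0$.

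## 3. Proof of Theorem B

### 3.1. The sharp linear estimate

By Lemma 1, $\rho$ is comparable to $\operatorname{dist}(\cdot,\partial\Sigma)$. Hardy's inequality $\int\rho^{-2}\psi^2\le C\int|\nabla\psi|^2$ on $H_0^1(\Sigma)$ shows that the quadratic form of $-L$ is equivalent to the squared $H^1_0$ norm. The usual variational theory therefore applies. The resolvent is compact, the Fredholm alternative holds, and $\lambda_1>0$ is simple, with a smooth positive eigenfunction $\phi$.

If $\psi\in H^1_0(\Sigma)$ and $(L+\lambda_1)\psi=G\in L^\infty(\Sigma)$, then
$$\|\psi\|_{L^\infty}\le C\big(\|\psi\|_{L^2}+\|G\|_{L^\infty}\big).\tag{6}$$
Indeed, interior estimates give this bound on the compact set $\{\kappa p\rho^{-2}\le\lambda_1+1\}$. Let $M$ bound $|\psi|$ on that set and $|G|$ on $\Sigma$. Testing the equation with $\zeta=(\pm\psi-M)_+$ gives $\int(|\nabla\zeta|^2+\zeta^2)\le0$, so $|\psi|\le M$.

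In particular, $\varphi=\phi/\xi$ is bounded and positive. By (3), for any function $k(r)$,
$$P(k\varphi)=\rho^2\varphi\,\big((r\partial_r)^2-\mu^2\big)k.\tag{7}$$
The next lemma combines the eigenfunction terms of the barriers in [SWX] into one formula.

**Lemma 4.** *We have $\mu>1$. Moreover, if $s>0$ and $z\in C^2(V_\ell)$ satisfies $|z|\le M$ and $|Pz|\le Mr^s$, then $|z|\le CM\omega_s(r)$.*

*Proof.* By (7), $P(r^\mu\varphi)=0$. Lemmas 2 and 3 give $r^\mu\varphi\le Cr^{s_0}$, so $\mu\ge s_0>1$.

For the second claim, let
$$\Psi=\frac{r^s-r^\mu}{\mu-s}\,\varphi,$$
interpreted as $-r^\mu\varphi\log r$ when $s=\mu$. Then $0\le\Psi\le C\omega_s(r)$, and $P\Psi=-(s+\mu)\rho^2\varphi\, r^s$ by (7). Apply Lemma 2 to $\pm z$. ∎

For $n=3$, the inequality $\mu>1$ is exactly the bound $\lambda_1>3/4$ of [SW].

### 3.2. The equation for the error

Assume now that $T\in C^3$, so that $a_{ij}\in C^2$ and $b_i,b_0\in C^1$. All estimates below hold on $V_\ell$, after decreasing $\ell$ if necessary.

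Let $\|z\|_k$ denote the function of $y$ given by the $C^k(B_{1/2})$ norm of $X\mapsto z(y+d(y)X)$. Here $C^{5/2}$ means $C^{2,1/2}$. On these balls, $r$ and $d$ vary by bounded factors.

For $k=1,2$, define $E_k$ like $E$, but with $a_{ij}-\delta_{ij}$, $b_i$, $b_0$ replaced by their homogeneous Taylor terms at $0$ of degrees $k$, $k-1$, $k-2$. A term of degree $-1$ is zero. The operator $E_k$ has smooth coefficients in $V$ and raises the degree of homogeneity by $k$. Lemma 1 and Taylor's theorem give
$$|Ez|\le Cr\|z\|_2,\qquad |E_kz|\le Cr^k\|z\|_2,\qquad |(E-E_1)z|\le Cr^2\|z\|_2 .\tag{8}$$
If $T\in C^{3,\gamma}$, they also give
$$|(E-E_1-E_2)z|\le Cr^{2+\gamma}\|z\|_2.\tag{9}$$

Put $f=w-1$. Equation (5) becomes
$$Pf=Q(f)+E1+Ef,\qquad Q(f)=\kappa\big((1+f)^p-1-pf\big)=\tfrac{np}2f^2+O(|f|^3).\tag{10}$$
Read this as the linear equation $(P-E-Q(f)/f)f=E1$, noting that $Q(t)/t$ is smooth for $t>-1$. By Lemma 1, in the variable $X$ this equation is uniformly elliptic with coefficients bounded in $C^1$, and $\|E1\|_1\le Cr$. Theorem A gives $|f|\le Cr$, so the interior Schauder estimate yields
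$$\|f\|_{5/2}\le Cr.\tag{11}$$
By (8) and (10),
$$Pf=E_11+O(r^2).\tag{12}$$

### 3.3. Proof of (i)

For $0<t\le1$, let $f^t(y)=f(ty)/t$. The function $E_11$ is homogeneous of degree one, and $P$ commutes with dilations. So (12) gives
$$Pf^t=E_11+O(tr^2).$$
Hence $P(f^t-f)=O(r^2)$ and $|f^t-f|\le Cr$, both uniformly in $t$. Lemma 4 gives $|f^t-f|\le C\omega_2(r)$, that is,
$$\left|\frac{f(tr\theta)}{tr}-\frac{f(r\theta)}{r}\right|\le C\,\frac{\omega_2(r)}r\qquad(0<t\le1).$$
Since $\mu>1$, the right side tends to $0$ with $r$. By the Cauchy criterion, $f(r\theta)/r$ converges uniformly as $r\to0$ to a bounded function $c_1(\theta)$. Put $f_1=c_1(\theta)r$. Letting $t\to0$ gives
$$|f-f_1|\le C\omega_2(r),$$
which is the estimate in (i).

The functions $f^t$ satisfy (11) uniformly, so they converge to $f_1$ in $C^2_{\rm loc}$. Therefore
$$\|f_1\|_{5/2}\le Cr,\qquad Pf_1=E_11.\tag{13}$$
Elliptic regularity shows that $c_1$ is smooth.

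Finally, (13) has only one solution of the form $r\,h(\theta)$ with $h$ bounded. Indeed, by Lemma 4 the difference of two such solutions is $O(\omega_2(r))=o(r)$, and so it vanishes. Thus $c_1$ is determined by $V$ and $E_1$, and has the asserted dependence. ∎

### 3.4. Proof of (ii)

Let $\mu=2$. We may assume $\gamma\le\frac1{10}$. Put $z=f-f_1$. By (i), $\|z\|_0\le Cr^{3/2}$. Interpolating with (11) and (13) gives
$$\|z\|_2\le C\|z\|_0^{1/5}\|z\|_{5/2}^{4/5}\le Cr^{11/10}.$$
Subtract the equation in (13) from (10), and use (8) and (9). This gives
$$Pz=r^2F(\theta)+O(r^{2+\gamma}),\qquad r^2F:=\tfrac{np}2f_1^2+E_21+E_1f_1 .\tag{14}$$
The function $F$ is smooth and bounded on $\Sigma$. It depends only on $n,g,V$ and the derivatives of $T$ at $0$.

We seek a bounded smooth function $h(\theta)$ and a constant $\sigma$ such that $f_2=r^2(h+\sigma\varphi\log r)$ satisfies $Pf_2=r^2F$. By (4) and (7), this means
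$$(P+4\rho^2)h+4\sigma\rho^2\varphi=F\qquad\text{on }\Sigma.\tag{15}$$
For this one step we use the splitting idea of [SWX, Lemma 4.1], whose first half goes back to Graham and Lee [GL].

Choose $\chi\in C_c^\infty(\Sigma)$ with $4\rho^2-n-\chi\le-1$. Solve
$$(P+4\rho^2-\chi)h_0=F$$
with zero boundary values on smooth domains exhausting $\Sigma$. The zeroth-order coefficient is at most $-1$, so these solutions exist and are bounded by $\sup|F|$. By interior estimates, a subsequence converges to a smooth solution $h_0$ on $\Sigma$ with the same bound.

Set $h=h_0+\psi/\xi$. Since $\lambda_1=4-m^2$, formula (3) turns (15) into
$$(L+\lambda_1)\psi=-\xi^p\chi h_0-4\sigma\phi .$$
The right side is smooth and bounded. Choose $\sigma$ to make it orthogonal to $\phi$. The Fredholm alternative gives a solution $\psi\in H^1_0(\Sigma)$ orthogonal to $\phi$. It is smooth, and it is bounded by (6). The construction involves only $\Sigma$ and $F$, and gives $|\sigma|+\sup|h|\le C\sup|F|$.

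Now $z-f_2$ is bounded, and $P(z-f_2)=O(r^{2+\gamma})$ by (14). Lemma 4 gives $|z-f_2|\le Cr^2$. Since $h$ is bounded, (ii) follows with $c_2=\sigma\varphi$. ∎
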